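# Diffractive photoproduction of $J/\psi$ and $\Upsilon$ in holographic QCD beyond the near-boundary approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic extractions of the proton's gravitational form factors from quarkonium photoproduction replace the exchanged propagator by its near-boundary limit, and either omit or model the scalar channel. We remove both simplifications. For a general confining Einstein–dilaton background we solve the linearized field equations sourced by the proton and obtain the complete tree-level gravitational amplitude for $\gamma p\to Vp$. It is gauge invariant and has no massless pole. In the soft-wall model we evaluate the unfactorized exchange of any complex spin $j$ as a single explicit integral. At $j=2$ its ratio to $A(t)$ exceeds one and increases strictly with $-t$. For the $J/\psi$ this doubles the tensor cross section at $-t\simeq4\ {\rm GeV}^2$ relative to $t=0$. We also prove that the proton's D-term is negative in a class of backgrounds that includes the soft wall, where $-0.55<D(0)<-0.46$ with no free parameter.

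## I. Introduction

Heavy quarkonium couples to the proton mainly through gluons, so its photoproduction near threshold is used to study the gluonic energy-momentum tensor. Data are available from GlueX, $J/\psi$-007 and CLAS12 [1].

Mamo and Zahed [2] described this process by a Witten diagram in which a photon turns into a meson while exchanging a graviton with a bulk Dirac fermion. They moved one end of the propagator to the boundary and found an amplitude proportional to the form factor $A(t)$. Scalar exchange dropped out, and the size of $D(t)$ was a free constant. Their later formula $A+\eta^2D$ [3], with $\eta$ the skewness, is used in the experimental extractions. In it, a pole at $t=0$ is removed by an assumed scalar term with a fitted scale. The recent resummation of Mamo, Tezgin and Weiss [4] includes all even spins, but each spin still enters as a $t$-independent impact factor times a proton form factor.

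Several related results are known. The model of Hatta and Yang has tensor and scalar exchange, with the proton matrix elements as input [5]. Unfactorized kernels have been used in the Regge limit of conformal and hard-wall models [6]. Hippeläinen, Jokela and Järvinen coupled a bulk fermion to the fluctuations of an Einstein–dilaton background and computed a finite $D(t)$ numerically [7]. Glueball targets are treated in [8], and solitonic nucleons in [9].

Our new results are:

**1/** The complete metric and dilaton exchange amplitude, with no expansion in the meson size, Eqs. (19)–(20). The formula of [3] is a limit of it.

**2/** The exact soft-wall exchange for every spin, Eq. (24), and its elementary form at $j=2$, Eq. (25). The error of the factorized amplitude is bounded in Eq. (26).

**3/** A proof that $D(0)<0$ under two explicit conditions on the background, and its soft-wall value, Eq. (17).

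Sections II and III give the kinematics and the model. Section IV solves for the bulk field of the proton, and section V treats the form factors. Sections VI and VII give the amplitude and cross section. Section VIII evaluates the soft-wall exchange. We conclude in section IX, and three appendices contain the longer calculations.

## II. Kinematics of the $\gamma p\to Vp$ process

We use the signature $(-,+,+,+)$, opposite to that of [2]. The process is $\gamma(q,e)+p(p_1)\to V(q',e')+p(p_2)$, with $q^2=0$, $q'^2=-M^2$ and $p_i^2=-m^2$. The outgoing polarization $e'$ is understood to be complex conjugated. Let

$$k=p_1-p_2,\qquad K^2=k^2=-t,\qquad P=\frac{p_1+p_2}{2},\qquad \xi=\frac{M^2-t}{s-u}.$$

The proton bilinears $J^\mu=\bar u_2\gamma^\mu u_1$ and $N=\bar u_2u_1$ are normalized to $2P^\mu$ and $2m$ at $k=0$. Define

$$\Theta_{\mu\nu}=\tfrac12(J_\mu P_\nu+J_\nu P_\mu),\qquad k^\mu\Theta_{\mu\nu}=0,\qquad \Theta^\mu{}_\mu=-mN. \tag{1}$$

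With $f_{\mu\nu}=q_\mu e_\nu-q_\nu e_\mu$, and likewise $f'$, define

$$Y=\tfrac12f_{\mu\nu}f'^{\mu\nu},\qquad E_{\mu\nu}=f_{\mu\alpha}f'_\nu{}^{\alpha}+f_{\nu\alpha}f'_\mu{}^{\alpha}-\eta_{\mu\nu}Y. \tag{2}$$

The tensor $E_{\mu\nu}$ is traceless and satisfies $k^\mu k^\nu E_{\mu\nu}=-M^2Y$.

## III. Holographic model

### A. Background

The glue sector and its background metric are

$$S=\frac1{2\kappa^2}\int d^5x\sqrt{-g}\,\Big[R-\tfrac12(\partial\phi)^2-V(\phi)\Big],\qquad ds^2=a^2(z)(dz^2+dx^2),$$

with $0<z<\infty$. Write $H=a'/a=-1/r$. The Einstein equations give $a^2V=\phi'^2/2-12H^2$ and

$$\epsilon\equiv\frac{\phi'^2}{6H^2}=1-r',\qquad (a^3r)'=-(2+\epsilon)a^3. \tag{3}$$

Every warp factor with $\epsilon>0$ is therefore a solution for a suitable $V$.

Near $z=0$ we take $a\simeq1/z$, with $\phi$ sourcing an operator of dimension between 2 and 4. At large $z$ we assume that $a^3$ and $a^3r$ decay at least exponentially. We also assume a gapped spectrum and convergent overlap integrals. The proton and the meson are probes of this background.

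### B. Bulk Dirac fermion

The proton is a minimally coupled fermion with bulk mass $m_5(\phi)$. As in [7], parity is restored by a second fermion of opposite mass, which cancels the $\gamma^5$ terms. Put $\mathfrak m=a\,m_5$. The chiral profiles of $a^2\Psi$ are normalized to $\int f_{L,R}^2dz=1$ and obey

$$f_L'+\mathfrak mf_L=mf_R,\qquad -f_R'+\mathfrak mf_R=mf_L. \tag{4}$$

The elastic matrix element of the bulk stress tensor is

$$a^3T_{\mu\nu}=\rho\,\Theta_{\mu\nu},\qquad T_{\mu z}=0,\qquad a^3T_{zz}=mN\varpi,$$

$$\rho=\tfrac12(f_L^2+f_R^2),\qquad \varpi=\rho-\frac{\mathfrak m}{m}f_Lf_R. \tag{5}$$

The first component is the usual graviton vertex. The second vanishes because conservation makes $a^3T_{\mu z}$ independent of $z$, and it decays at infinity. The third follows from the Dirac trace identity $a^5T^M{}_M=-\mathfrak mf_Lf_RN$. Equation (4) implies

$$m\varpi'=-\mathfrak m'f_Lf_R. \tag{6}$$

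We write $Q(z)=\int_z^\infty\rho\,dz'$, so that $Q(0)=1$.

### C. Bulk vector meson

The heavy sector is

$$S_V=-\int d^5x\sqrt{-g}\,\Big[\tfrac14Z(X,\phi)F^2+\tfrac12(\partial X)^2+U(X,\phi)\Big].$$

The optional neutral scalar $X$ lets the heavy-quark scale be independent of the dilaton.

Let $b=aZ$. A real photon has the constant profile $e_Q/g_5$, where $e_Q$ is the electric charge of the heavy quark and $g_5$ is the bulk gauge coupling. The meson profile $v>0$ obeys $-(bv')'=M^2bv$ and $\int bv^2dz=1$. Its decay constant satisfies $g_5f_VM=bv'|_{z=0}$, so $\int bv\,dz=g_5f_V/M$.

The photon–meson overlap therefore defines a probability density:

$$w(z)=\frac{bv}{\int bv\,dz},\qquad \langle O\rangle=\int wO\,dz .$$

### D. Soft wall

Let $\sigma=\kappa_N^2z^2$. The graviton propagator and wave functions of [2] correspond to

$$a^3=\frac{e^{-2\sigma}}{z^3},\qquad \mathfrak m=\frac{\tau-3/2}{z}+\kappa_N^2z,\qquad b=\frac{e^{-\kappa_V^2z^2}}{z}, \tag{7}$$

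with twist $\tau=3$. For general $\tau\ge2$ one has $m^2=4(\tau-1)\kappa_N^2$, $M=2\kappa_V$, and

$$\rho\,dz=\frac12\sum_{\nu=\tau-1,\tau}\frac{\sigma^{\nu-1}e^{-\sigma}}{\Gamma(\nu)}\,d\sigma,\qquad w\,dz=e^{-\kappa_V^2z^2}d(\kappa_V^2z^2).$$

With $\hat\sigma=4\sigma/3$,

$$r=\frac z{1+\hat\sigma},\qquad \epsilon=\frac{\hat\sigma(3+\hat\sigma)}{(1+\hat\sigma)^2}>0 .$$

Thus (7) is an Einstein–dilaton solution, with $\phi$ of dimension 3. Its scalar sector contains no further parameter.

## IV. Bulk field of the proton

An exchange diagram can be computed by solving for the field of one vertex and inserting it into the other [10]. We use the standard decomposition of the fluctuations [11]:

$$ds^2=a^2\big[(1+2n)dz^2+2\partial_\mu\beta\,dx^\mu dz+(\eta_{\mu\nu}+h_{\mu\nu})dx^\mu dx^\nu\big].$$

All fluctuations are proportional to $e^{ik\cdot x}$. A transverse part of $g_{\mu z}$ is sourced only by $T_{\mu z}$, so it is absent.

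First choose the gauge $\delta\phi=0$, $h_{\mu\nu}=h^{TT}_{\mu\nu}+2\zeta\eta_{\mu\nu}$, where $TT$ means transverse and traceless. Expanding the radial ADM action to second order and using (3) gives

$$\begin{aligned}\mathcal L={}&\frac{a^3}{2\kappa^2}\Big[-\tfrac14(\partial_zh^{TT})^2-\tfrac14(\partial_\mu h^{TT})^2+12(\zeta'-Hn)^2-3\epsilon H^2n^2\\&\qquad+6(\partial_\mu\zeta)^2-6n\Box\zeta-6(\zeta'-Hn)\Box\beta\Big]\\&+\tfrac12\rho\,\Theta^{\mu\nu}h^{TT}_{\mu\nu}+mN(\varpi n-\rho\zeta).\end{aligned}\tag{8}$$

Set $\theta=-\kappa^2mN/3$ and write

$$h^{TT}_{\mu\nu}=2\Big[\kappa^2\Theta_{\mu\nu}-\theta\Big(\eta_{\mu\nu}-\frac{k_\mu k_\nu}{K^2}\Big)\Big]F_T,\qquad \zeta=\theta F_S .$$

Define the fluxes $\Phi_T=a^3F_T'$ and $\Phi_S=a^3\epsilon F_S'-\varpi r$. Varying $\beta$ and $n$ gives the constraints

$$n=\frac{\zeta'}H,\qquad \beta=\frac\zeta H-\frac{\theta\,\Phi_S}{K^2a^3}.$$

With these and (3), the equations for $h^{TT}$ and $\zeta$ become

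$$-\Phi_T'+K^2a^3F_T=\rho,\qquad -\Phi_S'+K^2a^3\epsilon F_S=\rho. \tag{9}$$

The boundary conditions are $F_{T,S}(0)=0$, which leaves the boundary sources unchanged, and $\Phi_{T,S}(\infty)=0$.

Both equations have the same source. Subtracting them and integrating gives

$$\frac{\Phi_T-\Phi_S}{K^2}=\Omega(z)\equiv\int_z^\infty a^3(\epsilon F_S-F_T)\,dz'. \tag{10}$$

A diffeomorphism with components $(\partial_\mu\alpha,\alpha_z)$ acts as

$$\delta h_{\mu\nu}=-2k_\mu k_\nu\alpha+2H\alpha_z\eta_{\mu\nu},\qquad \delta\beta=\alpha'+\alpha_z,\qquad \delta n=\alpha_z'+H\alpha_z, \tag{11}$$

and shifts $\phi$ by $\phi'\alpha_z$. Choose $\alpha=\theta F_T/K^2$ and $\alpha_z=-\zeta/H$. The two terms containing $1/K^2$ then combine into (10), and the field of the proton is

$$h_{\mu\nu}=2(\kappa^2\Theta_{\mu\nu}-\theta\eta_{\mu\nu})F_T,\quad \beta=\frac{\theta\,\Omega}{a^3},\quad n=-\theta\epsilon F_S,\quad \delta\phi=\theta r\phi'F_S. \tag{12}$$

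No component has a pole at $K=0$. The cancellation assumed in [3] thus follows from the Einstein equations, at every point of the bulk.

If $X$ is present, write $\delta X=\theta F_X$. Linearizing $\nabla^2X=U_X$ in the field (12) gives

$$\frac{(a^3F_X')'}{a^3}-(K^2+a^2U_{XX})F_X=a^2(r\phi'U_{X\phi}-2\epsilon U_X)F_S-X'\Big(\epsilon'F_S+\frac{\varpi r}{a^3}\Big),$$

of which we take the normalizable solution. Then $\delta\ln Z=\theta\chi$, with $\chi=(r\phi'F_SZ_\phi+F_XZ_X)/Z$.

## V. Gravitational form factors

### A. General expressions

Let $\mathcal H$ and $\mathcal S$ be the infrared-regular solutions of

$$(a^3\mathcal H')'=K^2a^3\mathcal H,\qquad (a^3\epsilon\mathcal S')'=K^2a^3\epsilon\mathcal S,\qquad \mathcal H(0)=\mathcal S(0)=1 .$$

A boundary metric perturbation extends into the bulk with $h^{TT}\propto\mathcal H$, $\zeta\propto\mathcal S$ and $n=-r\zeta'$. The last line of (8) then gives

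$$\langle p_2|T_{\mu\nu}|p_1\rangle=A\,\Theta_{\mu\nu}+D\,\frac{k_\mu k_\nu-K^2\eta_{\mu\nu}}{4m}N,$$

$$A=\int\rho\mathcal H\,dz,\qquad A_S=\int(\rho\mathcal S+\varpi r\mathcal S')\,dz,\qquad D=\frac{4m^2}{3K^2}(A_S-A). \tag{13}$$

This is the construction of [7] in our variables. Green's identity applied to (9) gives $\Phi_T(0)=A$ and $\Phi_S(0)=A_S$. Hence, as $z\to0$,

$$F_T\simeq A\,\frac{z^4}4,\qquad \Omega\to-\frac{3D}{4m^2}. \tag{14}$$

### B. Sign of the D-term

We now prove that $D(0)<0$ whenever:

**(i)** $\min(\epsilon,1)$ is nondecreasing in $z$;

**(ii)** $\mathfrak m'$ changes sign once, from negative to positive, and the proton is a ground state with $f_Lf_R>0$ and $\varpi(0)=\varpi(\infty)=0$.

Both conditions hold for (7). Condition (i) allows $\epsilon$ to overshoot 1 and decrease again, as it does there.

Define

$$\ell_T=\frac1{a^3}\int_z^\infty a^3dz',\qquad \ell_S=\frac1{a^3\epsilon}\int_z^\infty a^3\epsilon\,dz',\qquad \Lambda(z)=\int_0^z(\ell_S-\ell_T)\,dz'.$$

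To order $K^2$, $\mathcal H'=-K^2\ell_T$ and $\mathcal S'=-K^2\ell_S$. Equation (13) becomes

$$D(0)=-\frac{4m^2}3\int_0^\infty\big(\rho\Lambda+\varpi r\ell_S\big)\,dz. \tag{15}$$

By (6) and (ii), $\varpi$ rises from zero and then falls to zero, so $\varpi>0$. It remains to show $\Lambda\ge0$.

Let $\bar\epsilon=\epsilon\ell_S/\ell_T$. This is the average of $\epsilon$ over $(z,\infty)$ with weight $a^3$. Integrating (3) gives $r=(2+\bar\epsilon)\ell_T$, and therefore

$$\ell_T'=\frac{3\ell_T}r-1=\frac{1-\bar\epsilon}{2+\bar\epsilon},\qquad (\ln\bar\epsilon)'=\frac1{\ell_T}-\frac1{\ell_S}.$$

These two relations imply

$$\ell_S-\ell_T=(\ell_T^2\ln\bar\epsilon)'+\frac{2\ell_T(\bar\epsilon-1)\ln\bar\epsilon}{2+\bar\epsilon}+\frac{(\ell_S-\ell_T)^2}{\ell_S}. \tag{16}$$

The last two terms are nonnegative. Also $\ell_T^2\ln\bar\epsilon\le\ell_T^2\bar\epsilon\le r^2$, which tends to zero at $z=0$. Integrating (16) therefore gives $\Lambda(z)\ge\ell_T^2\ln\bar\epsilon$. There are two cases.

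- If $\epsilon(z)\ge1$, then (i) gives $\bar\epsilon(z)\ge1$, so $\Lambda(z)\ge0$.
- If $\epsilon(z)<1$, then (i) gives $\bar\epsilon\ge\epsilon$ throughout $(0,z)$. There $\ell_S\ge\ell_T$, and again $\Lambda(z)\ge0$.

This proves $D(0)<0$.

For the soft wall with $\tau=3$, the scale $\kappa_N$ cancels in (15). Appendix A gives

$$D(0)=\frac{79\,\mathcal C-21-75\ln2}{12},\qquad \mathcal C=\int_0^\infty\frac{e^{-\sigma}+3e^{\sigma}E_1(2\sigma)}{3+4\sigma/3}\,d\sigma, \tag{17}$$

where $E_1$ is the exponential integral. It also shows that $-0.55<D(0)<-0.46$.

## VI. Holographic vector meson dominance

The proton is neutral under the heavy $U(1)$, so there are no $s$- or $u$-channel diagrams. The amplitude at order $\kappa^2$ is the variation of the Maxwell action in the field of the proton.

The photon has $F_{\mu\nu}\propto if_{\mu\nu}$ and $F_{z\mu}=0$. The meson has $F_{\mu\nu}=-if'_{\mu\nu}v$ and $F_{z\mu}=e'_\mu v'$. Using $k^\mu f_{\mu\alpha}e'^\alpha=Y$, we find

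$$\mathcal M=\frac{e_Q}{g_5}\int dz\,b\,\Big[\tfrac12v\,h^{\mu\nu}E_{\mu\nu}-Y\big(\beta v'+nv+v\,\delta\ln Z\big)\Big]. \tag{18}$$

Electromagnetic gauge invariance is manifest. Under (11) the integrand changes by $-Y(\alpha bv'+\alpha_zbv)'$, so (18) is also diffeomorphism invariant. The part of $h_{\mu\nu}$ proportional to $\eta_{\mu\nu}$ drops out, as found in [2]. Scalar glueballs still contribute, through $\beta$, $n$ and $\delta\ln Z$.

Insert (12) and integrate the $\beta$ term by parts using $(bv')'=-M^2bv$. The complete amplitude is

$$\boxed{\ \mathcal M=\mathcal N\Big[\mathcal A(K)\,\Theta^{\mu\nu}E_{\mu\nu}-\mathcal D(K)\,\frac{M^2}{4m}NY\Big],\qquad \mathcal N=e_Q\frac{f_V}M\,\kappa^2\Big\langle\frac{z^4}4\Big\rangle\ } \tag{19}$$

with

$$\mathcal A=\frac{\langle F_T\rangle}{\langle z^4/4\rangle},\qquad \mathcal D=-\frac{4m^2}{3\langle z^4/4\rangle}\Big\langle\int_0^z\frac{\Omega}{a^3}\,dz'+\frac{\chi-\epsilon F_S}{M^2}\Big\rangle. \tag{20}$$

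The vector meson dominance factor $f_V/M$ of [2] is exact. What it multiplies is the proton's field averaged over the photon–meson overlap.

If the fields are replaced by their boundary forms (14), then $\mathcal A\to A$ and the first term of $\mathcal D$ becomes $D$. The second term of $\mathcal D$ is absent from [2, 3], and is present even for $Z=1$.

## VII. Differential cross section for photoproduction

The spin sums are in Appendix B. With $k_T^2=(1-\xi^2)K^2-4m^2\xi^2$, they give

$$\frac{d\sigma}{dt}=\frac{\mathcal N^2M^4(M^2-t)^2}{256\pi(s-m^2)^2\xi^4}\,(W_0+W_1+W_2), \tag{21}$$

$$\begin{aligned}W_0&=(1-\xi^2)\mathcal A^2+2\xi^2\mathcal A\mathcal D+\xi^4\Big(1+\frac{K^2}{4m^2}\Big)\mathcal D^2,\\ W_1&=\frac{(4-\xi^2)k_T^2+2\xi^2K^2}{2M^2}\,\mathcal A^2,\qquad W_2=\frac{k_T^2(k_T^2+2\xi^2K^2)}{M^4}\,\mathcal A^2 .\end{aligned}\tag{22}$$

The term $W_i$ changes the spin projection along the photon direction by $i$ units, in the meson rest frame. The form of $W_0$ is familiar from the approach based on generalized parton distributions [12]. Polarization observables in a different holographic model are studied in [5].

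If $J^\mu$ is approximated by $NP^\mu/m$, the amplitude behind $W_0$ is proportional to $\mathcal A+\xi^2\mathcal D$. Here $\xi=\eta(1-t/M^2)$, with $\eta$ as defined in [3]. The formula $A+\eta^2D$ follows on taking $K^2\ll M^2$, using (14), and dropping the second term of $\mathcal D$.

## VIII. Exact soft-wall exchange

### A. Spin-$j$ amplitude

The spin-$j$ exchange of [2] uses the Green function $G_j(z,z')$ of

$$-\partial_za^3\partial_z+a^3\Big[K^2+\frac{\Delta(\Delta-4)}{z^2}\Big],$$

which behaves as $z^\Delta$ at the boundary. Here $\Delta=2+\sqrt{4+2\sqrt\lambda\,(j-2)}$, with $\lambda$ the 't Hooft coupling [13]. Each vertex carries a factor $z^{j-2}$. The coefficient of the leading power $s^j$ is therefore proportional to

$$\mathcal A(j,K)=2\kappa_V^4\int dz\,dz'\,w(z)\,(2\kappa_N^2zz')^{j-2}\,G_j(z,z')\,\rho(z'). \tag{23}$$

Since $\langle z^4/4\rangle=1/(2\kappa_V^4)$, we have $\mathcal A(2,K)=\mathcal A(K)$.

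Define

$$\delta=\frac{2\kappa_N^2}{\kappa_V^2},\quad \bar\delta=1-\delta,\quad a_K=\frac{K^2}{8\kappa_N^2},\quad p=\frac{j+\Delta}2,\quad \gamma=\Delta-j-2 .$$

Appendix C proves that, for $0<\delta<1$, ${\rm Re}\,j>0$ and ${\rm Re}\,\Delta>2$,

$$\boxed{\begin{aligned}\mathcal A(j,K)={}&2(2\delta)^{p-3}\sum_{\nu=\tau-1,\tau}\frac{\Gamma(p)\Gamma(p+\nu-1)}{\Gamma(\nu)\Gamma(\Delta-1)}\int_0^1dx\,x^{a_K+\Delta/2-1}\\&\times\frac{(1-\bar\delta x)^{\nu-1-\gamma/2}}{(1+\bar\delta x)^{j+\nu}(1+x)^{\gamma/2}}\ {}_2F_1\Big(\frac\gamma2,\frac\gamma2+1-\nu;\Delta-1;\omega\Big),\end{aligned}}\tag{24}$$

where $\omega=2\delta x/[(1-\bar\delta x)(1+x)]$.

Setting $\delta=0$ under the integral keeps only the $z^\Delta$ term of $G_j$, and gives the factorized amplitude. The Wronskian fixes the coefficient of that term to be $1/(2\Delta-4)$, where [2] has $1/\Delta$. The two agree at $j=2$.

The factorized integral diverges at $x=1$ when $\gamma$ reaches $2(\tau-1)$. This is the first pole of the factor $\Gamma(c(j))$ in [2]. The maximum of $\gamma$ over real $j$ is $(\sqrt\lambda-2)^2/(2\sqrt\lambda)$, so at large $\lambda$ such poles lie on the axis $j>2$.

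These poles come from the approximation. In (24), $1-\bar\delta x\ge\delta$ and the hypergeometric function is bounded on $0\le\omega\le1$, so the exact amplitude has none. Equation (24) is the unfactorized replacement for the product of impact factor and form factor in the complex-$j$ integrals of [2, 4].

### B. Graviton exchange

At $j=2$ we have $\gamma=0$, and the hypergeometric function equals one. The two terms of (24) combine into

$$\boxed{\ \mathcal A(K)=\int_0^1dx\,x^{a_K+1}g(\bar\delta x),\qquad g(x)=\frac{4\tau(\tau-x)(1-x)^{\tau-2}}{(1+x)^{\tau+2}}\ } \tag{25}$$

The function $g$ is the second derivative of $[(1-x)/(1+x)]^\tau$. The known form factor [2, 14] is $A(K)=\int_0^1x^{a_K+1}g(x)\,dx$. The whole effect of the meson's size is thus to rescale the argument of $g$. Four consequences follow.

**1/ Glueball residues.** Expand $g$ in powers of $x$. The residue of $\mathcal A$ at the $n$-th glueball pole, $a_K=-n-2$, is that of $A$ multiplied by $\bar\delta^{\,n}$.

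**2/ The ratio $\mathcal A/A$ exceeds one and increases strictly with $K$.** The function

$$\frac{xg'}g=-\frac x{\tau-x}-\frac{(\tau-2)x}{1-x}-\frac{(\tau+2)x}{1+x}$$

is strictly decreasing. Hence $g(\bar\delta x)/g(x)$ increases strictly from the value 1 at $x=0$. The ratio $\mathcal A/A$ is the mean of this function with weight $x^{a_K+1}g$. Its derivative in $a_K$ is the covariance with $\ln x$, which is positive because both functions increase.

**3/ Inversion.** Rescaling $x$ in (25) gives $A-\bar\delta^{\,a_K+2}\mathcal A=\int_{\bar\delta}^1x^{a_K+1}g\,dx$. Bounding $x^{a_K+1}$ by one, we obtain for every spacelike $K$

$$0<A(K)-(1-\delta)^{2+a_K}\mathcal A(K)<\frac{2\tau\,\delta^{\tau-1}}{(2-\delta)^{\tau+1}}. \tag{26}$$

This converts the measured quantity $\mathcal A$ into $A$.

**4/ Large momentum transfer.** As $K\to\infty$, $\mathcal A\simeq g(\bar\delta)/a_K$, whereas $A\propto K^{2-2\tau}$. For $\tau=3$ the exchange falls as $1/K^2$ and the form factor as $1/K^4$. As a check, (9) gives $K^2\langle F_T\rangle\to\int w\rho\,a^{-3}dz$. For $\tau=3$ this integral yields $a_K\mathcal A\to12\delta(2+\delta)/(2-\delta)^5$, which equals $g(\bar\delta)$.

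With $\kappa_N=0.35$ GeV as in [2] and $\kappa_V=M/2$, we have $\delta\simeq0.10$ for the $J/\psi$ and $\delta\simeq0.011$ for the $\Upsilon$. For integer $a_K$ the integrals are elementary. At $\delta=0.1$ and $\tau=3$ they give:

| $a_K$ | $-t$ (GeV$^2$) | $A$ | $\mathcal A$ | $\mathcal A/A$ |
|---|---|---|---|---|
| 0 | 0 | 1 | 1.23 | 1.23 |
| 1 | 0.98 | $12\ln2-8=0.318$ | 0.430 | 1.35 |
| 2 | 1.96 | $75-108\ln2=0.140$ | 0.208 | 1.48 |
| 4 | 3.92 | $915-1320\ln2=0.0457$ | 0.080 | 1.75 |

A fitted normalization cannot absorb this correction. Between the first and last rows it changes the shape of the $\mathcal A^2$ terms in (21) by a factor $(1.75/1.23)^2\simeq2.0$. The upper bound in (26) is below $0.005$.

## IX. Conclusions

We have obtained the complete tree-level gravitational amplitude for $\gamma p\to Vp$ in Einstein–dilaton holography. The Einstein constraints fix the scalar exchange, and it cancels the massless pole of the tensor exchange throughout the bulk. In the soft wall, (24) removes the near-boundary approximation for every spin. For the $J/\psi$ the correction is large in the range of $t$ covered at Jefferson Lab. Within graviton exchange, identifying the measured amplitude with $A(t)$ makes the extracted form factor fall too slowly, and (26) corrects this.

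These results are exact within the model, and their scope has four limits.

- Equation (19) is complete in two-derivative gravity. At finite $\lambda$ higher spins matter even near threshold [4], and for them we have computed only the leading Lorentz structure.
- The function $\mathcal D$ is reduced to ordinary differential equations but is not given in closed form. It depends on how the heavy sector couples to the dilaton.
- Our form factors have $A(0)=1$ and include no pion cloud. The value $D(0)\simeq-0.5$ is much smaller in magnitude than the ratio $D(0)/A(0)\simeq-3$ fitted to lattice data in [3].
- We have made no fit to data.

## Appendix A: Soft-wall D-term

Let $\mathsf e=e^{2\sigma}E_1(2\sigma)=\int_0^\infty e^{-2\sigma x}dx/(1+x)$. For $\tau=3$, Eqs. (4), (5) and (7) give $\varpi=f_R^2/8$ and

$$Q=\Big(1+\frac\sigma2\Big)^2e^{-\sigma},\qquad \varpi r=\frac{\sigma^2e^{-\sigma}}{4(1+\hat\sigma)},$$

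$$\frac{\ell_T}z=\frac12-\sigma\mathsf e,\qquad \frac{\ell_S}z=\frac{1+\hat\sigma}{3+\hat\sigma}\Big[\frac32(1+\hat\sigma)\mathsf e-1\Big].$$

After an integration by parts, (15) reads $D(0)=\frac{16}3(I_T-I_S)$, where

$$I_T=\int Q\,\frac{\ell_T}z\,d\sigma,\qquad I_S=\int(Q+\varpi r)\frac{\ell_S}z\,d\sigma .$$

The required moments are

$$\int_0^\infty\sigma^ke^{-\sigma}\mathsf e\,d\sigma=k!\,c_k,\qquad c_k=\int_0^\infty\frac{dx}{(1+x)(1+2x)^{k+1}},$$

with $c_0=\ln2$ and $c_k=1/k-c_{k-1}$. They give $I_T=\frac12\ln2$ and

$$\begin{aligned}64I_S&=\int_0^\infty e^{-\sigma}\Big[9\hat\sigma^2+39\hat\sigma-5+\frac{79}{3+\hat\sigma}\Big]\Big[\frac32(1+\hat\sigma)\mathsf e-1\Big]d\sigma\\&=107\ln2+21-79\,\mathcal C .\end{aligned}$$

This proves (17).

To bound $\mathcal C$, write $\mathcal C=\frac34\int d\mu/(\sigma+\frac94)$. The positive measure $d\mu=e^{-\sigma}(1+3\mathsf e)d\sigma$ has moments $k!(1+3c_k)$. Its monic orthogonal quadratic is $\sigma^2-3.3416\,\sigma+1.0583$, to the digits shown. Let $\Pi$ be this polynomial normalized to one at $\sigma=-\frac94$. Then

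$$\frac1{\sigma+9/4}=\frac{1-\Pi^2}{\sigma+9/4}+\frac{\Pi^2}{\sigma+9/4}.$$

The first term is a cubic polynomial with integral $1.1216$. The integral of the second lies between zero and $\frac49\int\Pi^2d\mu<0.0162$. Hence $0.841<\mathcal C<0.854$, which gives the stated range for $D(0)$.

## Appendix B: Spin sums

Work in the meson rest frame, with the photon along the 3-axis and $P$ in the 1–3 plane. Write $P^-=P^0-P^3$. Then $k^-=M$, $k^1=k^2=0$, $P^-=M/(2\xi)$ and $(P^1)^2=k_T^2/(4\xi^2)$.

Let $S_0=\mathcal AJ^-P^-+\mathcal DM^2N/(4m)$. In units of $\mathcal N(M^2-t)/2$, the amplitudes (19) for linear polarizations are

$$\begin{aligned}&1\to1:\ S_0-\mathcal AJ^1P^1,&&2\to2:\ S_0+\mathcal AJ^1P^1,&&1\leftrightarrow2:\ -\mathcal AJ^2P^1,\\&1\to3:\ \mathcal A(J^-P^1+J^1P^-),&&2\to3:\ \mathcal AJ^2P^- .\end{aligned}$$

The proton spin averages are

$$\overline{J^\mu J^{\nu*}}=4P^\mu P^\nu+K^2\eta^{\mu\nu}-k^\mu k^\nu,\qquad \overline{J^\mu N^*}=4mP^\mu,\qquad \overline{|N|^2}=4m^2+K^2 .$$

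Average over the two photon polarizations and factor out $M^4/(4\xi^4)$. The term $S_0$ gives $W_0$, the second row gives $W_1$, and the remaining terms give $W_2$. Dividing by $16\pi(s-m^2)^2$ yields (21).

## Appendix C: The spin-$j$ integral

Take first real $j>0$ and $\Delta>2$, treated as independent, and let $y=2\sigma$. The normalized eigenfunctions and masses are

$$\psi_n=\frac1{\kappa_N}\Big(\frac{n!}{\Gamma(n+\Delta-1)}\Big)^{1/2}y^{\Delta/2}L_n^{\Delta-2}(y),\qquad m_n^2=8\kappa_N^2\Big(n+\frac\Delta2\Big).$$

The Green function is the Laplace transform of the heat kernel:

$$G_j=\frac1{8\kappa_N^2}\int_0^1dx\,x^{a_K+\Delta/2-1}\sum_nx^n\psi_n(z)\psi_n(z').$$

The Hille–Hardy formula [15] states that, for $0\le x<1$,

$$\sum_n\frac{n!\,x^nL_n^{\Delta-2}(y)L_n^{\Delta-2}(y')}{\Gamma(n+\Delta-1)}=\frac{e^{-x(y+y')/(1-x)}}{(1-x)^{\Delta-1}}\sum_l\frac{[xyy'/(1-x)^2]^l}{l!\,\Gamma(l+\Delta-1)} .$$

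Every term on the right is positive, so the integrals in (23) can be done term by term. Using $w\,dz=e^{-y/\delta}dy/\delta$, the meson integral is

$$\int\frac{dy}\delta\,y^{p+l-1}e^{-y/\delta-xy/(1-x)}=\frac{\Gamma(p+l)}\delta\Big[\frac{\delta(1-x)}{1-\bar\delta x}\Big]^{p+l}.$$

For each $\nu$, the proton integral is

$$\int\frac{d\sigma}{\Gamma(\nu)}\,\sigma^{\nu-1}(2\sigma)^{p+l-1}e^{-\sigma(1+x)/(1-x)}=2^{p+l-1}\frac{\Gamma(p+\nu+l-1)}{\Gamma(\nu)}\Big[\frac{1-x}{1+x}\Big]^{p+\nu+l-1}.$$

Summing over $l$ gives the first line of (24), multiplied under the integral by

$$\frac{(1-x)^{j+\nu}}{(1-\bar\delta x)^p(1+x)^{p+\nu-1}}\ {}_2F_1(p,p+\nu-1;\Delta-1;\omega).$$

Euler's transformation gives

$${}_2F_1(p,p+\nu-1;\Delta-1;\omega)=(1-\omega)^{-j-\nu}\,{}_2F_1\Big(\frac\gamma2,\frac\gamma2+1-\nu;\Delta-1;\omega\Big),$$

where

$$1-\omega=\frac{(1-x)(1+\bar\delta x)}{(1+x)(1-\bar\delta x)} .$$

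The powers of $1-x$ cancel, leaving (24). Both (23) and (24) are analytic for ${\rm Re}\,j>0$ and ${\rm Re}\,\Delta>2$, so the equality extends to that domain.

## References

1. A. Ali et al. (GlueX), arXiv:1905.10811; B. Duran et al., Nature 615, 813 (2023); S. Joosten et al. ($J/\psi$-007), arXiv:2602.14416; P. Chatagnon et al. (CLAS), arXiv:2602.22128.
2. K. A. Mamo and I. Zahed, Phys. Rev. D 101, 086003 (2020), arXiv:1910.04707.
3. K. A. Mamo and I. Zahed, Phys. Rev. D 106, 086004 (2022), arXiv:2204.08857.
4. K. A. Mamo, K. Tezgin and C. Weiss, arXiv:2607.25099.
5. Y. Hatta and D.-L. Yang, Phys. Rev. D 98, 074003 (2018); A. I. Syamtomov, arXiv:2609.33908.
6. R. Nishio and T. Watari, arXiv:1105.2999; M. S. Costa, M. Djurić and N. Evans, arXiv:1307.0009.
7. A. Hippeläinen, N. Jokela and M. Järvinen, arXiv:2601.14939.
8. K. A. Mamo, arXiv:2610.08545.
9. M. Fujita, Y. Hatta, S. Sugimoto and T. Ueda, arXiv:2206.06578.
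10. E. D'Hoker, D. Z. Freedman and L. Rastelli, hep-th/9905049; S. B. Giddings, E. Katz and L. Randall, hep-th/0002091.
11. J. Maldacena, astro-ph/0210603; E. Kiritsis and F. Nitti, hep-th/0611344.
12. Y. Guo, X. Ji and Y. Liu, Phys. Rev. D 103, 096010 (2021).
13. R. C. Brower, J. Polchinski, M. J. Strassler and C.-I. Tan, hep-th/0603115.
14. Z. Abidin and C. E. Carlson, arXiv:0903.4818.
15. NIST Digital Library of Mathematical Functions, §18.18(vii).
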